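\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Ample cones of spaces of stable maps]{The ample cone of the space of stable maps to a Schubert variety}
\author{Claude}
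\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a Schubert variety in a flag manifold $G/P$ of any Lie type; the case $\Omega=G/P$ is allowed. We prove that the nef cone of the space $\Mb_{0,n}(\Omega,d)$ of genus $0$ stable maps is the product of an explicit simplicial cone and the nef cone of a finite quotient of $\Mb_{0,n+|d|}$. This extends theorems of Coskun--Harris--Starr and Coskun--Starr for flag manifolds of type $A$. The proof rests on a result valid in every genus: effective cycles of dimension $m$ on $\Mb_{g,n}(G/P,d)$ are obtained, up to rational equivalence, by attaching lines to stable maps into flag manifolds of groups of semisimple rank at most $m$. We also find the least nef twist of a cotangent class in every genus, which answers a question of Cela and Liu.
\end{abstract}

\maketitle

\section{Introduction}
Consider a flag manifold $X=G/P$ of a semisimple, simply connected complex group $G$, with a maximal torus and Borel subgroup $T\subset B\subset P$. Write $\Delta$ for the set of nodes of the Dynkin diagram, $\Delta_P$ for the nodes belonging to $P$, and $I=\Delta\setminus\Delta_P$. The Schubert lines $\ell_j=X(s_j)$, for $j\in I$, have classes $\ep_j$ which form a basis of $H_2(X;\Z)$. For a non-zero effective class $d=\sum d_j\ep_j$, let $\Mb_{g,n}(X,d)$ be the coarse moduli space of stable maps, and set
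\[
J=\{j: d_j>0\},\qquad |d|=\sum d_j,\qquad N=n+|d|,\qquad S_d=\prod_{j\in J}S_{d_j}.
\]

Pandharipande \cite{Pa} computed the rational Picard group of $\Mb_{0,n}(\P^r,d)$. Coskun, Harris and Starr \cite{CHS} then showed that its nef cone is the product of a simplicial cone and the nef cone of $\Mb_{0,N}/S_d$. These results were extended to flag manifolds of type $A$ by Oprea \cite{Op1} and by Coskun and Starr \cite{CS}, respectively. In other Lie types we know only of special cases, such as conics in Lagrangian Grassmannians \cite{CM}.

Our main purpose is to determine the ample cone for every $G/P$, every $n$ and every $d$. The method also treats every Schubert variety $\Omega\subset X$. Such a target is usually singular, and its space of stable maps can have components of different dimensions. A second purpose concerns the cotangent classes $\psi_i$. Cela and Liu \cite{CL} used \cite{CS} to find their nef twists in genus $0$ and type $A$, and asked whether there are analogous results in higher genus. We give such a result for all genera and all types.

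\subsection{Statement of results}
Fix a Schubert variety $\Omega\subset X$ which contains $\ell_j$ for all $j\in J$; otherwise $\Omega$ carries no curve of class $d$. Put
\[
\sM_g=\Mb_{g,N}/S_d,
\]
where $S_d$ permutes the last $|d|$ markings. If $N\le 3$, we let $\sM_0$ be a point. Given a curve in $\sM_g$, contract it to the $B$-fixed point $o\in X$, and attach a copy of $\ell_j$ at each of the $d_j$ markings permuted by $S_{d_j}$. We call the resulting stable map a \emph{comb}. This defines an injective morphism $\iota:\sM_g\to\Mb_{g,n}(\Omega,d)$.

Let $\cD$ be the following collection of divisor classes on $\Mb_{0,n}(X,d)$; precise definitions are in \S\ref{ss:div}.
\begin{itemize}
\item The evaluation classes $L_{i,j}$, for $1\le i\le n$ and $j\in J$.
\item The tangency classes $T_j$, for $d_j\ge 2$.
\item The incidence classes $H_\sigma$, for the Schubert surfaces $X(\sigma)$ such that $\sigma=s_ks_j$ with $j\in J$ and $k\in J\cup\Delta_P$.
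\item The classes $E_k$, for $k\in I\setminus J$, induced by the Schubert divisors of degree $0$ on $d$.
\end{itemize}
Form $\cD_\Omega$ from $\cD$ by deleting $H_\sigma$ when $X(\sigma)\not\subset\Omega$, and deleting $E_k$ when $X(s_ks_j)\not\subset\Omega$ for some $j\in J$. Thus $\cD_X=\cD$. As in \cite{CHS,CS}, cutting stable maps by hyperplanes gives a linear map $v:\Pic(\sM_0)_\Q\to\Pic(\Mb_{0,n}(X,d))_\Q$. We keep the same names for the restrictions of all these classes to $\Mb_{0,n}(\Omega,d)$.

\begin{thm}\label{T:main}
(a) Every class in $N^1(\Mb_{0,n}(\Omega,d))$ has a unique expression
\begin{equation}\label{E:expansion}
v(A)+\sum_{D\in\cD_\Omega}a_D\,D,\qquad A\in N^1(\sM_0),\quad a_D\in\R .
\end{equation}

(b) The class \eqref{E:expansion} is nef if and only if $A$ is nef and all $a_D\ge0$. It is ample if and only if $A$ is ample and all $a_D>0$.

(c) If $\Omega=X$, then (a) also holds for the rational Picard groups. An element \eqref{E:expansion} of $\Pic(\Mb_{0,n}(X,d))_\Q$ is semiample if and only if $A$ is semiample and all $a_D\ge0$.
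\end{thm}

The arguments of \cite{CHS,CS} begin with a known Picard group. Here we obtain the Picard group from the following theorem, which holds in any genus and for cycles of any dimension. For $K\subset\Delta$, let $X_K$ be the orbit of $o$ under the Levi subgroup with simple roots $K$. In \S\ref{s:lines} we define a space $M_K$ of stable maps to $X_K$ with lines attached, together with a gluing morphism $\gamma_K:M_K\to\Mb_{g,n}(X,d)$.

\begin{thm}\label{T:rank}
Let $g\ge 0$.

(a) Every effective cycle of dimension $m$ on $\Mb_{g,n}(X,d)$ is rationally equivalent to a sum of cycles $(\gamma_K)_*Z_K$, where $|K|\le m$ and $Z_K$ is an effective $\Q$-cycle on $M_K$.

(b) The cone $\NE(\Mb_{g,n}(\Omega,d))$ is generated by $\iota_*\NE(\sM_g)$ and the classes of finitely many rational curves.
\end{thm}

For $m=1$ the variety $X_K$ is a point or $\P^1$. This is why the lengths of the roots play no role in Theorem \ref{T:main}, although they affect the geometry of the moduli spaces already in degree one. Our last result is the following.

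\begin{thm}\label{T:psi}
Assume that $2g-2+N>0$, and let $1\le i\le n$. The class $\psi_i+\sum_{j\in J}a_jL_{i,j}$ is nef on $\Mb_{g,n}(\Omega,d)$ if and only if $a_j\ge1$ for all $j\in J$.
\end{thm}

When $g=0$ and $\Omega$ is a product of flag manifolds of type $A$, this is contained in \cite[Cor.~4]{CL}.

\section{Preliminaries}
This section fixes notation and collects the general facts about moduli spaces which we need. We work over $\C$. For a projective scheme, $N^1$ and $N_1$ denote the real vector spaces of Cartier divisors and of $1$-cycles modulo numerical equivalence, and $\NE\subset N_1$ is the closed cone of curves.

\subsection{Lie data}
Let $\alpha_k$, $\omega_k$ and $s_k$ be the simple root, fundamental weight and simple reflection of $k\in\Delta$. Let $W^P$ be the set of minimal representatives of $W/W_P$, where $W$ is the Weyl group. For $w\in W^P$ we have the Schubert variety $X(w)=\overline{Bw.o}$ of dimension $\ell(w)$, and the opposite Schubert variety $Y(w)$ of codimension $\ell(w)$. Recall that $Y(w)$ meets $\Omega$ if and only if $X(w)\subset\Omega$. For $j\in I$ and $k\ne j$, the element $s_ks_j$ lies in $W^P$ exactly when $k\in I$ or $k$ is adjacent to $j$.

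For $j\in I$, the weight $\omega_j$ gives a morphism $\phi_j:X\to\P(V_j)$. The pull-back $h_j$ of the hyperplane class satisfies $h_j\cdot\ep_k=\delta_{jk}$.

For $K\subset\Delta$, let $P_K\supset B$ be the corresponding parabolic subgroup, $G_K\supset T$ its Levi subgroup, and $U_K$ its unipotent radical. We write $P_k$ for $P_{\{k\}}$ and $U$ for $U_\emptyset$. The orbit $X_K=P_K.o$ is a flag manifold of $G_K$.

\subsection{Stable maps}
We refer to \cite{FP} for the projective scheme $\Mb_{g,n}(X,d)$. Intersection numbers are computed on the moduli stack, with rational coefficients. In genus $0$ we abbreviate
\[
M=\Mb_{0,n}(X,d),\qquad M(\Omega)=\Mb_{0,n}(\Omega,d)\subset M .
\]
The space $M$ is the coarse space of a smooth Deligne--Mumford stack \cite{FP}, and it is irreducible and rational \cite{KP}. In particular it is normal and $\Q$-factorial, and $H^1(M,\cO)=H^2(M,\cO)=0$. Hence
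\begin{equation}\label{E:pic}
\Pic(M)_\Q=H^2(M;\Q),\qquad N^1(M)=H^2(M;\R).
\end{equation}
The same holds for $\sM_0$.

The next lemma uses the Bia{\l}ynicki-Birula decomposition of $M$, studied in \cite{KP,Op2}, and a standard purity argument.

\begin{lemma}\label{L:restrict}
The restriction $N^1(M)\to N^1(M(\Omega))$ is surjective.
\end{lemma}

\begin{proof}
Let $\C^*$ act through a regular cocharacter of $T$ for which $\lim_{t\to0}t.x=w.o$ for all $x\in Bw.o$. For a component $F$ of $M^{\C^*}$, let $M_F$ be the set of points whose limit at $t=0$ lies in $F$. These sets are locally closed. Since $M$ has an equivariant projective embedding, they can be ordered so that every initial union is closed.

Near a point of $F$, the space $M$ is a quotient $V/\Gamma$, where $\Gamma$ is finite and a finite cover of $\C^*$ acts linearly on $V$, commuting with $\Gamma$. The local models of $F$ and $M_F$ are $V^0/\Gamma$ and $V^{\ge0}/\Gamma$. So both are rational homology manifolds. As $M_F$ retracts onto the projective variety $F$, the group $H^k(M_F;\Q)$ is pure of weight $k$. By Poincar\'e duality so is $H^k_c(M_F;\Q)$. The long exact sequences then show that $H^k_c$ is pure of weight $k$ for every locally closed union of the sets $M_F$.

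The subspace $M(\Omega)$ is such a union. It is closed and $\C^*$-stable. Conversely, suppose that $\lim t.f\in M(\Omega)$, and that the image of $f$ contains a point of $Bw.o$. Then the image of the limit contains $w.o$, and therefore $Bw.o\subset\Omega$. Thus $f\in M(\Omega)$.

It follows that $H^2(M(\Omega);\Q)\to H^3_c(M\setminus M(\Omega);\Q)$ vanishes, because the weights differ. So $H^2(M;\Q)$ surjects onto $H^2(M(\Omega);\Q)$, and \eqref{E:pic} gives the lemma.
\end{proof}

We will use only one known Picard number.

\begin{thm}[\cite{Pa,CHS}]\label{T:plane}
For $X=\P^2$, the difference $\dim N^1(M)-\dim N^1(\sM_0)$ equals $n+1$ if $d=1$, and $n+2$ if $d\ge2$.
\end{thm}

In the three cases with $N\le2$, the space $M$ is the dual plane, the manifold of complete flags, or the space of complete conics.

\section{Lines and fixed stable maps}\label{s:lines}
In this section we find the stable maps fixed by $U_K$ and deduce Theorem \ref{T:rank}. The genus is arbitrary. For $K=\emptyset$ the answer is the locus of combs, which appears in \cite{KP}.

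\begin{lemma}\label{L:orbits}
The fixed locus of $U_K$ in $X$ is $X_K$. The closures of the one-dimensional orbits of $U_K$ are the lines $x.\ell_j$, with $x\in G_K$ and $j\in I\setminus K$. Such a line meets $X_K$ only at $x.o$.
\end{lemma}

\begin{proof}
Every $P_K$-orbit contains a point $w.o$ with $w$ minimal in $W_{P_K}wW_P$. For such $w$ we have $w^{-1}(U\cap G_K)w\subset U$, so $U\cap G_K$ fixes $w.o$. Therefore $U_Kw.o=Uw.o$ is a Schubert cell, of dimension $\ell(w)$. As $U_K$ is normal in $P_K$, its orbits in $P_Kw.o$ are the $G_K$-translates of this cell. The minimal elements of length $1$ are the $s_j$ with $j\notin K\cup\Delta_P$.
\end{proof}

For $j\in I\setminus K$, let $Z_{K,j}$ be the variety of the lines $x.\ell_j$, $x\in G_K$. It is a flag manifold of $G_K$, because $B\cap G_K$ preserves $\ell_j$. It maps to $X_K$ by $x.\ell_j\mapsto x.o$.

\begin{defn}
Let $d_K=\sum_{j\in K\cap I}d_j\ep_j$ and $t=|d|-|d_K|$. Set
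\[
M_K=\Mb_{g,n+t}(X_K,d_K)\times_{(X_K)^t}\prod_{j\in I\setminus K}(Z_{K,j})^{d_j},
\]
using the evaluation at the last $t$ markings. Attaching the $t$ lines at these markings defines $\gamma_K:M_K\to\Mb_{g,n}(X,d)$. We call the attached lines \emph{tails}.

If $g=0$, $d_K=0$ and $N\le2$, the first factor is understood to be $X_K$. The contracted curve is then a single point, at which the tails and markings meet. The same convention applies to combs.
\end{defn}

\begin{prop}\label{P:fixed}
The image of $\gamma_K$ is the set of points of $\Mb_{g,n}(X,d)$ fixed by $U_K$.
\end{prop}

\begin{proof}
The image is fixed, since $U_K$ fixes $X_K$ pointwise and preserves each tail. Conversely, let $f:(C,p_1,\dots,p_n)\to X$ represent a fixed point. The algebraic group
\[
\{(u,a)\in U_K\times\Aut(C,p_1,\dots,p_n): f\circ a=u\circ f\}
\]
surjects onto $U_K$, and the kernel is finite by stability. Since $U_K$ is simply connected, the identity component maps isomorphically onto $U_K$. So $U_K$ acts on the marked curve, and $f$ is equivariant. This action preserves every component, and it fixes the nodes and markings. Hence the nodes, the markings and the contracted components all map to $X_K$.

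Let $C'$ be a component with $f(C')\not\subset X_K$. By Lemma \ref{L:orbits}, $f(C')$ is a line in some $Z_{K,j}$. For a general $c\in C'$, the stabilizer of $c$ has finite index in the stabilizer of $f(c)$. Closed subgroups of $U_K$ are connected, so the two stabilizers are equal. Thus $C'\to f(C')$ is birational, hence an isomorphism. Only one point of $C'$ maps to $X_K$, so $C'$ has at most one special point.

If some component maps to $X_K$, then removing the components $C'$ and marking their points of attachment leaves a connected stable map to $X_K$. Curve classes on $X_K$ are combinations of the $\ep_k$ with $k\in K\cap I$. So exactly $d_j$ tails of class $\ep_j$ were removed, for each $j\in I\setminus K$. If no component maps to $X_K$, then $C$ is one line with at most one marking, or two unmarked lines. These cases are covered by our convention.
\end{proof}

For curves, the next observation is familiar from the theory of spherical varieties; cf.\ \cite{Br}.

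\begin{lemma}\label{L:rank}
If $B$ acts on an irreducible variety $Z$ of dimension $m$, then $U_K$ acts trivially on $Z$ for some $K$ with $|K|\le m$.
\end{lemma}

\begin{proof}
Let $B_0$ be the kernel of the action. Let $K$ be the set of $k$ such that the root subgroup of $\alpha_k$ is not contained in $B_0$. The remaining simple root subgroups generate $U_K$ as a normal subgroup of $B$, so $U_K\subset B_0$. The group $T\cap B_0$ acts trivially on $B/B_0$ by conjugation. Hence $\alpha_k$ is trivial on $T\cap B_0$ for each $k\in K$, and $\dim T/(T\cap B_0)\ge|K|$. This torus acts faithfully on $Z$, so its dimension is at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rank}]
We use a theorem of Hirschowitz \cite{Hi} (see also \cite{FMSS}): on a projective scheme with an action of a connected solvable linear group, every effective cycle is rationally equivalent to an effective cycle whose components are invariant.

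By Lemma \ref{L:rank} and Proposition \ref{P:fixed}, an irreducible $B$-stable subvariety of dimension $m$ lies in the image of some $\gamma_K$ with $|K|\le m$. As $M_K$ is projective, the subvariety is the image of a subvariety of $M_K$ of the same dimension. This proves (a).

For (b), let $Z\subset\Mb_{g,n}(\Omega,d)$ be an irreducible $B$-stable curve. If $U$ acts trivially on $Z$, then $Z\subset\iota(\sM_g)$ by Proposition \ref{P:fixed}. Otherwise $Z$ is the closure of an orbit of a simple root subgroup, so it is rational. Fix a $G$-equivariant embedding $\Mb_{g,n}(X,d)\subset\P(V)$. The orbit is parametrized by polynomials of degree less than $\dim V$. Thus $Z$ has bounded degree, and only finitely many numerical classes occur.

Finally, the cone generated by these classes and $\iota_*\NE(\sM_g)$ is closed. Indeed, $\iota$ is finite, so an ample class cuts out a compact base of this cone.
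\end{proof}

For later use we list the spaces $M_k=M_{\{k\}}$. If $k\in I$, then $Z_{\{k\},j}$ maps isomorphically onto $X_{\{k\}}=\ell_k$. If $k\in\Delta_P$, then $X_{\{k\}}=\{o\}$, and $Z_{\{k\},j}$ is $\P^1$ or a point, according as $j$ is adjacent to $k$ or not. Therefore
\begin{equation}\label{E:Mk}
M_k\simeq
\begin{cases}
\Mb_{g,N-d_k}(\P^1,d_k)&\text{if }k\in J,\\
\Mb_{g,N}\times\P^1&\text{if }k\in I\setminus J,\\
\Mb_{g,N}\times(\P^1)^{b}&\text{if }k\in\Delta_P,
\end{cases}
\end{equation}
where $b$ is the sum of the $d_j$ over the nodes $j\in J$ adjacent to $k$.

\section{Divisors and test curves}
We return to genus $0$. In this section we construct semiample classes on $M$ and curves dual to them. The classes $L_{i,j}$, $T_j$, $H_\sigma$ and the map $v$ follow \cite{CHS,CS}, as do the curves along which a marking or a line moves on a line of the same class.

\subsection{The divisors}\label{ss:div}
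Let $\pi$ be the universal curve and $\ev$ the universal map. The class $L_{i,j}=\ev_i^*h_j$ is base point free. If $k\in I\setminus J$, then $\phi_k$ contracts every curve of class $d$. This gives a morphism $M\to\P(V_k)$, and we let $E_k$ be the pull-back of the hyperplane class.

For any $\sigma\in W^P$ of length $2$, put $H_\sigma=\pi_*\ev^*[Y(\sigma)]$. The map $\ev$ is flat. So for each $x\in G$, the class $H_\sigma$ is represented by an effective divisor supported on the maps which meet $x.Y(\sigma)$. A given curve misses a general translate of $Y(\sigma)$, and hence $H_\sigma$ is semiample.

For $e\ge2$, the tangency class on $\Mb_{0,0}(\P^r,e)$ is
\begin{equation}\label{E:T}
\pi_*\bigl(h^2+h\cdot c_1(\omega_\pi)\bigr),
\end{equation}
where $h$ is the pull-back of the hyperplane class. For every hyperplane $\Pi$, it is represented by an effective divisor which avoids the maps meeting $\Pi$ in $e$ distinct points of the domain \cite{Pa,CHS}. So it is semiample. We let $T_j$ be its pull-back under the morphism $M\to\Mb_{0,0}(\P(V_j),d_j)$ induced by $\phi_j$.

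If $N\le3$, set $v=0$. Assume now that $N\ge4$. Let $\Lambda=\prod_{j\in J}|h_j|$, and regard a point of $\Lambda$ as a divisor $\Theta=\sum\Theta_j$ on $X$. Let $\cU\subset M\times\Lambda$ be the open set of pairs $(f,\Theta)$ such that $f^{-1}(\Theta)$ is finite and avoids the nodes, and the divisor $f^*\Theta+\sum p_i$ has multiplicities at most $2$. By Bertini's theorem, $\cU\to M$ is surjective.

Where $f^*\Theta+\sum p_i$ is reduced, marking its points and stabilizing the domain gives a morphism $\Psi$ to $\sM_0$. It extends to all of $\cU$. Indeed, its limit along any arc centred at $(f,\Theta)\in\cU$ is obtained by attaching a three-pointed rational curve at each double point of the divisor, and then stabilizing. This does not depend on the arc. So the closure of the graph maps bijectively onto the normal variety $\cU$, and is isomorphic to it.

The rational map $\Psi:M\times\Lambda\dashrightarrow\sM_0$ is defined outside codimension $2$, and $M\times\Lambda$ is $\Q$-factorial. For $A\in\Pic(\sM_0)_\Q$ we thus obtain a class
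\[
\Psi^*A\in\Pic(M\times\Lambda)_\Q=\Pic(M)_\Q\oplus\Pic(\Lambda)_\Q .
\]
Define $v(A)$ to be its first component.

\begin{lemma}\label{L:v}
We have $\iota^*v(A)=A$. If $A$ is semiample, respectively nef, then so is $v(A)$.
\end{lemma}

\begin{proof}
The restriction of $\Psi^*A$ to any slice $M\times\{\Theta\}$ is $v(A)$. If $o\notin\Theta$, then $\ell_j$ meets $\Theta_j$ in one reduced point and misses the other $\Theta_k$. So $\iota(\sM_0)\times\{\Theta\}$ lies in $\cU$, and $\Psi$ is inverse to $\iota$ on it. This gives the first claim.

If $A$ is semiample, a multiple of $\Psi^*A$ is generated along $\cU$ by global sections. Since $\cU\to M$ is surjective, $v(A)$ is semiample. A nef class is a limit of ample classes, which gives the last claim.
\end{proof}

\subsection{The test curves}\label{ss:curves}
Start from a comb, and form the following families over $\P^1$. In the last three, the parameter is $pB\in P_k/B$. We stabilize after removing a marking or a tail, and we take stable limits when points collide.
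\begin{itemize}
\item $A_{i,j}$, for $j\in J$: remove the marking $i$, and put it back at a variable point of a tail $\ell_j$.
\item $C_{k,j}$, for $j,k\in J$, where $k=j$ is allowed if $d_j\ge2$: remove a tail $\ell_j$, and attach $p.\ell_j$ at the point $p.o$ of a remaining tail $\ell_k$.
\item $C_{k,j}$, for $j\in J$ and $k\in\Delta_P$ adjacent to $j$: replace one tail $\ell_j$ by $p.\ell_j$.
\item $F_k$, for $k\in I\setminus J$: translate the whole comb by $p$.
\end{itemize}
The numerical class of each family is independent of the comb, since moduli spaces of pointed curves are connected. We match curves with divisors as follows:
\begin{equation}\label{E:match}
A_{i,j}\leftrightarrow L_{i,j},\qquad C_{j,j}\leftrightarrow T_j,\qquad
C_{k,j}\leftrightarrow H_{s_ks_j}\ \ (k\ne j),\qquad F_k\leftrightarrow E_k .
\end{equation}

\begin{prop}\label{P:table}
(a) Each $D\in\cD$ has degree $0$ on all curves of combs. Its degree on a test curve is positive if the two are matched in \eqref{E:match}, and is $0$ otherwise.

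(b) Each class $v(A)$ has degree $0$ on all test curves.

(c) Two test curves matched with the same divisor are numerically equivalent.
\end{prop}

\begin{proof}
(a) Markings move only along $A_{i,j}$, where the marking $i$ traces $\ell_j$, and along $F_k$, where all markings trace $\ell_k$ with $k\notin J$. This settles $L_{i,j}$. In every family other than the $F_k$, the image of each map contains $o$. Along $F_k$ it contains $p.o$. Hence $E_k$ has degree $1$ on $F_k$ and degree $0$ on the other families.

The degree of $H_\sigma$ on a family is the coefficient of $[X(\sigma)]$ in the push-forward to $X$ of the total space. For $k\ne j$ and $s_ks_j\in W^P$, the Bott--Samelson map $P_k\times^B\ell_j\to X(s_ks_j)$ is birational. So the push-forward is
\begin{equation}\label{E:sweep}
[X(s_ks_j)]\ \text{ for }C_{k,j}\ (k\ne j),\qquad \sum_{j\in J}d_j[X(s_ks_j)]\ \text{ for }F_k .
\end{equation}
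It is $0$ for the other families. The surfaces which occur for $F_k$ do not index classes of $\cD$. This settles $H_\sigma$.

For $T_j$, compose with $\phi_j$, forget the markings and stabilize. In every family except $C_{j,j}$, each member becomes a union of $d_j$ lines glued over $\phi_j(o)$. A hyperplane which avoids $\phi_j(o)$ meets every such map in $d_j$ distinct points, so $T_j$ has degree $0$.

For $C_{j,j}$ we use \eqref{E:T}. On a ruled surface $S\to\P^1$ whose fibres have $h$-degree $1$, we have $h\cdot(h+K_{S/\P^1})=0$. This remains true after blowing up points. So the only contributions come from the sections of nodes. The moving node contributes $1$ on each of its two branches, and thus $T_j\cdot C_{j,j}=2$.

(b) We may assume that $N\ge4$. Choose a general $\Theta\in\Lambda$; in particular $o\notin\Theta$. Then $\Theta$ misses $\ell_k$ for all $k\in I\setminus J$. So the families of the third and fourth kinds, paired with $\Theta$, lie in $\cU$, and $\Psi$ is constant on them.

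For the other families, let $R$ be the fibre over $o$ of the last evaluation map on $\Mb_{0,2}(X,\ep_j)$ in the case of $A_{i,j}$, and on $\Mb_{0,1}(X,\ep_j+\ep_k)$ in the case of $C_{k,j}$. By homogeneity the evaluation map is a locally trivial fibration. So $R$ is normal, and the maps with smooth domain are dense in it. In the comb from which a marking or a tail was removed, replace the chosen tail by a variable member of $R$. This defines a morphism $\mu:R\to M$, through which the test curve factors.

If $f\in R$ has smooth domain, then $(\mu(f),\Theta)\in\cU$. Indeed, the relevant divisor on that domain has degree $2$ and avoids the point of attachment. Since $\Theta$ is general, the same holds at a general point of each boundary divisor of $R$. Hence it holds outside a subset of codimension $2$ in $R$. There $\Psi$ is constant, because the domain of $f$ stabilizes to a three-pointed rational curve. It follows that $\mu^*v(A)=0$.

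(c) The only case is that of $C_{k,j}$ and $C_{j,k}$, where $j,k\in J$ are distinct and not adjacent. Then $X(s_ks_j)\simeq\P^1\times\P^1$. The curves of bidegree $(1,1)$ through $o$ on this surface form a plane in $R$. The morphism $\mu$ is defined for every $N$, and the two test curves are the images of two lines in this plane.
\end{proof}

\section{The ample cone}
The remaining step towards Theorem \ref{T:main} is to show that we have found enough curves.

\begin{prop}\label{P:span}
The space $N_1(M)$ is spanned by $\iota_*N_1(\sM_0)$ and the test curves. Equivalently,
\begin{equation}\label{E:sum}
N^1(M)=v(N^1(\sM_0))\oplus\bigoplus_{D\in\cD}\R D .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{L:v} and Proposition \ref{P:table}, the map $v$ is injective and the sum on the right of \eqref{E:sum} is direct. Moreover, this sum pairs perfectly with the span of $\iota_*N_1(\sM_0)$ and the test curves. So the two assertions are equivalent.

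For $X=\P^2$, the collection $\cD$ has $n+1$ elements if $d=1$ and $n+2$ elements otherwise. Hence \eqref{E:sum} follows from Theorem \ref{T:plane}.

Next regard $\P^1$ as a Schubert variety in $\P^2$. By Lemma \ref{L:restrict}, $N_1(\Mb_{0,n}(\P^1,d))$ injects into $N_1(\Mb_{0,n}(\P^2,d))$. The incidence class vanishes on its image. So the image lies in the span of the curves of combs and the test curves matched with evaluation and tangency classes. All these curves lie in $\Mb_{0,n}(\P^1,d)$. This proves the proposition for $X=\P^1$.

Now let $X$ be arbitrary. By Theorem \ref{T:rank}(a), it is enough to treat the image of $N_1(M_k)$ for each $k\in\Delta$. We go through the cases of \eqref{E:Mk}.

If $k\in\Delta_P$, the curves in the factor $\Mb_{0,N}$ map to curves of combs, and each factor $\P^1$ maps to a curve $C_{k,j}$. If $k\in I\setminus J$, the same holds with $F_k$ in place of $C_{k,j}$. In both cases these curves span $N_1(M_k)$.

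If $k\in J$, we apply the result for $\P^1$ to $M_k=\Mb_{0,N-d_k}(\P^1,d_k)$. The morphism $\gamma_{\{k\}}$ sends combs to combs, and it sends the test curve matched with the tangency class to $C_{k,k}$. Consider a test curve of $M_k$ along which a marking moves. It is sent to $A_{i,k}$ if this is the marking $i\le n$, and to $C_{k,j}$ if a tail of class $\ep_j$ is attached at this marking. This exhausts the generators of $N_1(M_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:span} and Lemma \ref{L:restrict}, the classes $v(A)$ and $D\in\cD$ span $N^1(M(\Omega))$. We check that the classes in $\cD\setminus\cD_\Omega$ restrict to zero. If $X(\sigma)\not\subset\Omega$, then $Y(\sigma)$ misses $\Omega$, so $H_\sigma$ restricts to zero. For $k\in I\setminus J$ and $j\in J$, compare degrees on the generators of $N_1(M)$ using \eqref{E:sweep}. This gives
\[
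d_jE_k=H_{s_ks_j}.
\]
Hence $E_k$ restricts to zero as soon as one of the surfaces $X(s_ks_j)$ is not contained in $\Omega$. So every class has an expression \eqref{E:expansion}.

By the definition of $\cD_\Omega$, the test curve matched with any $D\in\cD_\Omega$ lies in $M(\Omega)$, and so do all combs. By Lemma \ref{L:v} and Proposition \ref{P:table}, the pull-back of \eqref{E:expansion} under $\iota$ is $A$, and its degree on the curve matched with $D$ is a positive multiple of $a_D$. This proves the uniqueness in (a). It also shows that the conditions for nefness in (b) are necessary.

They are sufficient, because every $D\in\cD$ is semiample and $v$ preserves nefness. The statement on ample classes follows by taking interiors, by Kleiman's criterion. Finally, \eqref{E:pic} and its analogue for $\sM_0$ turn the numerical statements for $\Omega=X$ into statements about rational Picard groups. Then the same argument proves (c), since $v$ and $\iota^*$ preserve semiampleness.
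\end{proof}

\section{Applications}

\subsection{Polyhedral cones and Picard numbers}
Fulton's conjecture predicts that the one-dimensional boundary strata generate $\NE(\Mb_{0,N})$. It holds for $N\le7$ \cite{KM}, and its version for $\Mb_{0,N}/S_N$ holds for $N\le24$ \cite{Gi}. Theorem \ref{T:main} therefore has the following consequence.

\begin{cor}
The nef cone of $\Mb_{0,n}(\Omega,d)$ is polyhedral if and only if that of $\Mb_{0,N}/S_d$ is. Suppose that $n+|d|\le7$, or that $n=0$, $P$ is maximal and $|d|\le24$. Then a $\Q$-Cartier divisor on $\Mb_{0,n}(\Omega,d)$ is ample if and only if it is positive on the test curves contained in this space and on the images under $\iota$ of the one-dimensional strata.
\end{cor}

For example, let $P$ be the maximal parabolic subgroup of a node $j$ with $c$ neighbours, and let $e\ge2$. The Picard number of $\Mb_{0,e}/S_e$ is $\lfloor e/2\rfloor-1$. So $\Mb_{0,0}(G/P,e\ep_j)$ has Picard number $\lfloor e/2\rfloor+c$, whether $\alpha_j$ is long or short.

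\subsection{Cotangent classes}
The curves $A_{i,j}$ of \S\ref{ss:curves} make sense in every genus. We show that they give the only obstruction to nefness in Theorem \ref{T:psi}. The use of the Hodge index theorem is modelled on the argument for stable curves which Cela and Liu \cite{CL} learned from Pandharipande.

\begin{proof}[Proof of Theorem \ref{T:psi}]
Since $2g-2+N>0$, the tail which carries the marking $i$ in $A_{i,j}$ has a special point over $o$. The section of the marking is therefore the strict transform of the diagonal of $\P^1\times\P^1$ under one blow-up. So $\psi_i\cdot A_{i,j}=-1$, and the condition $a_j\ge1$ is necessary.

For the converse put $h=\sum_{j\in J}h_j$. The classes $L_{i,j}$ are nef, so it is enough to prove that $\psi_i+\ev_i^*h$ is nef. Take a family of stable maps over a smooth projective curve. After a finite base change, we can normalize along the nodes of the generic fibre, mark their preimages, and keep the component which contains the marking $i$. This gives a family of stable maps with smooth generic fibre, and it does not change $\psi_i$ or $\ev_i^*h$.

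Let $S$ be the minimal resolution of its total space, and let $\Sigma\subset S$ be the section of the marking $i$. Let $e$ be the degree of $h$ on the fibres. We must show that $\Sigma^2\le h\cdot\Sigma$.

If $e=0$, the fibres are contracted, because their class is supported on $J$. We then have a family of stable curves, on which $\psi_i$ is nef \cite[Prop.~4.7]{Ke}. So $\Sigma^2\le0\le h\cdot\Sigma$.

If $e\ge2$, the class $h-e\Sigma$ is orthogonal to the fibres. The Hodge index theorem gives $(h-e\Sigma)^2\le0$. As $h^2\ge0$, we obtain $\Sigma^2\le\frac2e\,h\cdot\Sigma\le h\cdot\Sigma$.

If $e=1$, then some $\phi_j$ maps the generic fibre isomorphically onto a line. These lines form a ruled surface $S_0$, and there is a birational morphism $S\to S_0$. Because $2g-2+N>0$, the generic fibre has a second special point. It gives a section $\Sigma'$ disjoint from $\Sigma$. Let $\Sigma_0,\Sigma_0'$ be the images of these sections in $S_0$. Both $h-\Sigma_0$ and $\Sigma_0-\Sigma_0'$ are numerically multiples of a fibre, so their product vanishes. A blow-up which lowers the intersection number of two sections by one also lowers both self-intersections by one. Therefore
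\[
\Sigma^2\le\Sigma_0^2-\Sigma_0\cdot\Sigma_0'=h\cdot\Sigma-h\cdot\Sigma'\le h\cdot\Sigma . \qedhere
\]
\end{proof}

\begin{remark}
Cela and Liu single out the desingularizations of the main component of $\Mb_{g,n}(\P^r,d)$ in genus $1$ and $2$. Let $g\ge1$, and consider any projective variety which maps onto the main component. The pull-back of $\psi_i+a\ev_i^*h$ to it is nef for $a\ge1$, by Theorem \ref{T:psi}.

This bound is sharp when $d\ge2g+1$. Attach a line to a map of degree $d-1$ from a smooth curve of genus $g$, and move the marking $i$ along the line. Every member $f$ of this family has $H^1(f^*\cO(1))=0$, so it lies in the main component. The degree of the class on the family is $a-1$.
\end{remark}

\end{document}
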